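\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}}

\title{A short construction of metrics with prescribed $Q$-curvature blowing up at a point and on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyder and Martinazzi proved that for $n\ge3$ the equation
$$(-\D)^nu_k=V_ke^{2nu_k}\quad\text{in }\R^{2n}$$
has radial solutions which blow up simultaneously at the origin and on the unit sphere. We give a short proof of their theorem in all these dimensions. Apart from linear elliptic estimates, it uses only Schauder's fixed point theorem and the classification of the spherical solutions. No monotonicity or differentiability of the limit of $V_k$ is needed, and the values $u_k(0)$ can be prescribed.
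\end{abstract}

\section{Introduction to the problem}

On a domain $\Omega\subset\R^{2n}$, the metrics $e^{2u_k}|dx|^2$ have $Q$-curvature $V_k$ and bounded volume when
\begin{equation}\label{eq}
(-\D)^nu_k=V_ke^{2nu_k}\quad\text{in }\Omega
\end{equation}
and
\begin{equation}\label{vol}
\int_\Omega e^{2nu_k}dx\le C.
\end{equation}
Suppose that $V_k$ converges locally uniformly to a positive continuous function. For $n=1$ the blow-up set is finite, by Br\'ezis and Merle \cite{BM}. For $n\ge2$ the loss of compactness was described by Adimurthi, Robert and Struwe \cite{ARS} and by Martinazzi \cite{Mar1}. Let $\Lambda_1:=(2n-1)!|S^{2n}|$ and consider the finite set
$$S_1:=\Big\{x\in\Omega:\lim_{r\to0^+}\liminf_{k\to\infty}\int_{B_r(x)}V_ke^{2nu_k}dy\ge\frac{\Lambda_1}2\Big\}.$$
Along a subsequence, either $u_k$ converges locally, or there are $\beta_k\to\infty$ and $\vp\in C^\infty(\Omega\setminus S_1)$ such that
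\begin{equation}\label{alt}
\D^n\vp=0,\quad\vp\le0,\quad\vp\not\equiv0,\quad\frac{u_k}{\beta_k}\to\vp\ \text{ in }C^{2n-1}_{\loc}(\Omega\setminus(S_1\cup S_\vp)),
\end{equation}
where $S_\vp$ is the zero set of $\vp$. Hyder, Iula and Martinazzi \cite{HIM} produced solutions blowing up on $S_\vp$, and asked whether $S_1$ and $S_\vp$ can both be non-empty. For radial solutions on a ball of $\R^4$ there is no blow-up away from the origin, see Robert \cite{Rob}. For $n\ge3$, however, Hyder and Martinazzi \cite{HM} obtained radial solutions with $S_1=\{0\}$ and $S_\vp=\{|x|=1\}$. The purpose of this note is to give a simpler proof of this gluing theorem.

\subsection{The existence part}

We prove the theorem in the following, slightly stronger, form.

\begin{thm}\label{main}
Let $n\ge3$. Let $(V_k)\subset C^0_{rad}(\R^{2n})$ converge locally uniformly to a function $V_\infty$ which is positive on $\overline B_1$, with $V_\infty(0)=(2n-1)!$, and assume that for some $A>0$
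\begin{equation}\label{growth}
0\le V_k(x)\le Ae^{A|x|^4}\quad\text{in }\R^{2n}.
\end{equation}
Let $\Lambda\ge\Lambda_1$ and $0<L_k\to\infty$. Then \eqref{eq}-\eqref{vol} with $\Omega=\R^{2n}$ has solutions $u_k\in C^{2n}_{rad}(\R^{2n})$ such that $u_k(0)=L_k$, $u_k(1)\to\infty$,
\begin{equation}\label{outer}
\frac{u_k(x)}{u_k(0)}\to-(1-|x|^2)^2\quad\text{in }C^{2n-1}_{\loc}(\Omega\setminus\{0\}),
\end{equation}
and, with $r_k:=2e^{-u_k(0)}$,
\begin{equation}\label{inner}
\eta_k(x):=u_k(r_kx)+\log r_k\to\eta(x):=\log\frac2{1+|x|^2}\quad\text{in }C^{2n-1}_{\loc}(\R^{2n}).
\end{equation}
Moreover, for every $\ve\in(0,1)$, writing $\Sigma_\ve:=B_{1+\ve}\setminus B_{1-\ve}$, we have
\begin{equation}\label{masses}
\lim_{k\to\infty}\int_EV_ke^{2nu_k}dx=
\begin{cases}
\Lambda_1&\text{for }E=B_\ve,\\
\Lambda-\Lambda_1&\text{for }E=\Sigma_\ve,\\
0&\text{for }E=\R^{2n}\setminus(B_\ve\cup\Sigma_\ve).
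\end{cases}
\end{equation}
\end{thm}

This contains Theorems 1.2 and 4.1 of \cite{HM}, with $\beta_k=u_k(0)=o(e^{2u_k(0)})$. There it is assumed that $0<V_k\to V_\infty\in C^1$ uniformly and that $V_\infty(r)e^{-ar^2-br^4}$ is non-increasing for some $a,b\ge0$. This gives \eqref{growth} for $k$ large. It also gives $V_\infty>0$ on $\overline B_1$ as soon as $V_\infty(1)>0$. The last condition is implicit in \cite{HM}, since without it \eqref{vol} and \eqref{masses} are incompatible for $\Lambda>\Lambda_1$.

The proof in \cite{HM} starts from Hyder's solutions with arbitrary total curvature \cite{Hyd1} and makes a parameter degenerate. That these solutions blow up in the desired way is deduced from the alternative \eqref{alt}, a Pohozaev identity, the quantization theorem of \cite{Mar2}, a study of the zeros of the derivatives of $u_k$, a neck analysis, and the classification of entire solutions. We keep only the last ingredient, in the form given in \cite[Theorem 2]{Mar0}.

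\begin{thmx}[Lin \cite{Lin}, Wei-Xu \cite{WX}, Martinazzi \cite{Mar0}]\label{clas}
The solutions of $(-\D)^nu=(2n-1)!e^{2nu}$ in $\R^{2n}$ with $e^{2nu}\in L^1(\R^{2n})$ and $u(x)=o(|x|^2)$ at infinity are the functions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$, with $\lambda>0$ and $x_0\in\R^{2n}$. They satisfy $(2n-1)!\int_{\R^{2n}}e^{2nu}dx=\Lambda_1$.
\end{thmx}

Our strategy is to impose the blow-up from the start. We look for
$$u_k=L_k+\beta_kp-w_k,\qquad p(x):=2|x|^2-|x|^4=1-(1-|x|^2)^2,$$
where $w_k$ is the logarithmic potential of $V_ke^{2nu_k}$ which vanishes at the origin. Here $\D^np=0$ because $n\ge3$. Radial symmetry gives $w_k\ge0$. Hence, if $\beta_k$ is confined to an interval of length $2L_k$, Schauder's theorem applies at once. It yields a solution which has total curvature $\Lambda$ unless $\beta_k$ is an endpoint of the interval. Since $\beta_kr_k^2\to0$, the polynomial disappears at the scale $r_k$, and the bubble is spherical. This forces $u_k=\beta_kp-L_k+o(L_k)$ away from the origin. As $\max p=1$, a finite and positive amount of curvature can remain there only if $\beta_k/L_k\to1$, and this excludes both endpoints.

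Several ingredients come from earlier work. The polynomial $p$, with a coefficient determined by a fixed point argument, is taken from \cite{Hyd1,HM}. Radial solutions of a related integral equation are parametrized by their value at the origin in \cite{HM2}. Spherical means of the logarithmic kernel are a classical tool, see e.g.\ \cite{CQY}, and projecting a parameter onto an interval is the usual device behind theorems of Poincar\'e-Miranda type \cite{Mir}. That $\beta_kr_k^2\to0$ leads to a spherical bubble is used in \cite{HM} and \cite{Hyd2}.

\subsection{The blow-up analysis}

The same lemmas give a short proof of the description of all radial blow-ups in dimension $6$, namely Theorem 1.1 and the first half of Theorem 1.3 in \cite{HM}. This is not needed for Theorem \ref{main}.

\begin{thm}\label{second}
Let $n=3$ and $\Omega=B_R$, $0<R\le\infty$. Let $0<V_k\in L^\infty_{rad}(B_R)$ converge locally uniformly to a positive continuous function $V_\infty$, and let $u_k$ be radial solutions of \eqref{eq}-\eqref{vol} satisfying \eqref{alt}. Then $S_1\subset\{0\}$, and either $S_\vp\subset\{0\}$ or $S_\vp=\{|x|=\rho\}$ for some $\rho\in(0,R)$.

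Suppose that $S_1=\{0\}$ and $S_\vp=\{|x|=\rho\}$, and normalize $\rho=1$ and $V_\infty(0)=120$. Then $u_k(0)\to\infty$, and \eqref{outer}, \eqref{inner} and the first limit in \eqref{masses} hold. Moreover
\begin{equation}\label{global}
u_k(x)=\eta(x/r_k)-\log r_k+u_k(0)\big(p(x)+o(1)\big)\quad\text{locally uniformly in }B_R.
\end{equation}
\end{thm}

A blow-up analysis without symmetry, also based on splitting $u_k$ into a potential and a polyharmonic function, is due to Hyder \cite{Hyd2}. We do not revisit the second order expansions in \cite[Theorems 1.3 and 1.4]{HM}.

\paragraph{Notation}
Throughout, $n\ge3$ and $r=|x|$, and radial functions are identified with functions of $r$. We set $\gamma:=\Lambda_1/2$, so that $(-\D)^n\log\frac1{|x|}=\gamma\delta_0$. Constants $C$ do not depend on $k$. Solutions belong to $W^{2n,q}_{\loc}$ for every $q<\infty$. We recall that a radial function on a ball with constant $\D^n$ is a polynomial in $r^2$, of degree less than $n$ if the constant is zero.

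\section{Proof of Theorem \ref{main}}

\subsection{Radial potentials}

For a radial function $0\le f\in L^1\cap L^\infty(\R^{2n})$ we set
$$If(x):=\frac1\gamma\int_{\R^{2n}}\log\frac{|x-y|}{|y|}\,f(y)\,dy.$$
Then $If$ is radial, $If(0)=0$ and $(-\D)^nIf=-f$. Averaging over $|x|=r$ we get
\begin{equation}\label{rep}
If(r)=\frac1\gamma\int_{\R^{2n}}h\Big(\frac r{|y|}\Big)f(y)\,dy,\qquad h(|x|):=\frac1{|S^{2n-1}|}\int_{S^{2n-1}}\log|x-\omega|\,d\omega.
\end{equation}
The function $h$ vanishes at $0$, and it is non-decreasing because $h(|x|)$ is subharmonic. Since $|te-\omega|=t|t^{-1}e-\omega|$ for unit vectors $e,\omega$, we also have
\begin{equation}\label{inv}
h(t)=\log t+h(1/t).
\end{equation}
These facts and the triangle inequality give, for $s,t>0$,
\begin{equation}\label{h}
\log^+t\le h(t)\le\log(1+t),\qquad|h(t)-h(s)|\le|\log(t/s)|.
\end{equation}

\begin{lem}\label{pot}
The function $w:=If$ is non-negative and non-decreasing in $r$, and
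\begin{itemize}
\item[i)] $w(r)\ge w(s)+\big(\frac1\gamma\int_{B_s}f\,dy\big)\log\frac r{2s}$ for $r\ge s>0$;
\item[ii)] $|\nabla w(x)|\le C\big(\|f\|_{L^\infty(B_1(x))}+\|f\|_{L^1}\big)$;
\item[iii)] $|w^{(j)}(r)|\le C\|f\|_{L^1}r^{-j}$ for $1\le j\le2n-1$;
\item[iv)] $w\in C^{2n}(\R^{2n})$ if $f$ is continuous.
\end{itemize}
\end{lem}

\begin{proof}
The sign and the monotonicity are inherited from $h$. For $|y|\le s\le r$, \eqref{h} gives
$$h\Big(\frac r{|y|}\Big)-h\Big(\frac s{|y|}\Big)\ge\log\frac r{|y|+s}\ge\log\frac r{2s},$$
and for $|y|>s$ the left-hand side is non-negative. This proves i). For ii) use $\gamma|\nabla w(x)|\le\int|x-y|^{-1}f(y)\,dy$.

The derivatives in $x$ of $\log|x-\omega|$ of order $1\le j\le2n-2$ are $O(|x-\omega|^{-j})$, hence uniformly integrable on $S^{2n-1}$. So $h\in C^{2n-2}$. Moreover $h$ is a polynomial on $[0,1]$, because $\D^nh=0$ in $B_1$. By \eqref{inv} we get $|h^{(j)}(t)|\le Ct^{-j}$ for $t\ne1$ and $1\le j\le2n-1$, and iii) follows by differentiating \eqref{rep}.

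For iv), let $Jg(r):=\int_0^rt^{1-2n}\int_0^ts^{2n-1}g(s)\,ds\,dt$, so that $\D Jg=g$, and set $z:=J^n(f-f(0))$. Then $w+(-1)^nz$ is a polynomial in $r^2$. Each application of $J$ gains two derivatives on $(0,\infty)$ and two orders of vanishing at $0$. Thus $z\in C^{2n}(0,\infty)$ and $z^{(j)}(r)=o(r^{2n-j})$ as $r\to0$ for $0\le j\le2n$, whence $z\in C^{2n}(\R^{2n})$.
\end{proof}

\subsection{The blow-up at the origin}

\begin{lem}\label{bubble}
Let $V_k\to V_\infty$ uniformly in $B_1$, with $V_\infty$ continuous and $V_\infty(0)=(2n-1)!$. Let $0\le f_k\in L^\infty_{rad}(\R^{2n})$ satisfy $\|f_k\|_{L^1}\le C$, and set $w_k:=If_k$. Assume that
$$f_k=V_ke^{2nu_k},\qquad u_k=L_k+P_k-w_k\qquad\text{in }B_1,$$
where $L_k\to\infty$ and $P_k=a_kr^2+b_kr^4$ with $|a_k|+|b_k|\le CL_k$. Then \eqref{inner} holds, $\int_{B_\delta}f_k\,dx\to\Lambda_1$ for some $\delta\in(0,1)$, and
\begin{equation}\label{wk}
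w_k(r)=\log(1+r^2/r_k^2)+o(L_k)\quad\text{locally uniformly in }\R^{2n}.
\end{equation}
In particular $w_k/L_k\to2$ locally uniformly in $\R^{2n}\setminus\{0\}$.
\end{lem}

\begin{proof}
Note that $u_k(0)=L_k$, so $r_k=2e^{-L_k}$. Set $g_k(x):=r_k^{2n}f_k(r_kx)$. Then $\|g_k\|_{L^1}\le C$ and $Ig_k(x)=w_k(r_kx)$. For $|x|<1/r_k$ we have
$$g_k(x)=V_k(r_kx)e^{2n\eta_k(x)},\qquad\eta_k(x)=\log2+P_k(r_kx)-Ig_k(x).$$

\step1 \emph{The profile.} Since $L_kr_k^2\to0$, we have $P_k(r_kx)\to0$ locally uniformly. As $Ig_k\ge0$, the functions $g_k$ are locally uniformly bounded, and then so are the $\eta_k$, by Lemma \ref{pot} ii). By elliptic estimates for $(-\D)^n\eta_k=g_k$, the sequence $(\eta_k)$ is precompact in $C^{2n-1}_{\loc}(\R^{2n})$. Any limit solves the equation in Theorem \ref{clas}, has finite volume by Fatou's lemma, and is $O(\log r)$ at infinity by Lemma \ref{pot} iii). It is radial and equals $\log2$ at the origin, so it is $\eta$. This proves \eqref{inner}.

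\step2 \emph{The curvature near the origin.} Since $\Lambda_1/\gamma=2$, there is $T>0$ such that $\frac1\gamma\int_{B_{Tr_k}}f_k\,dx\ge\frac74$ for $k$ large. Lemma \ref{pot} i) with $s=Tr_k$, together with $w_k\ge0$, gives
$$w_k(r)\ge\tfrac74\log(1+r/r_k)-C\quad\text{for all }r\ge0.$$
For $r\le1$ concavity gives $\log(1+r/r_k)\ge r\log(1+1/r_k)\ge rL_k/2$. Hence we can fix $\delta\in(0,1)$ such that
$$|P_k(r)|\le CL_kr^2\le\tfrac14\log(1+r/r_k)\quad\text{for }r\le\delta.$$
Therefore $\eta_k(x)\le C-\frac32\log(1+|x|)$ for $|x|\le\delta/r_k$, and so
\begin{equation}\label{dom}
g_k(x)\le C(1+|x|)^{-3n}\quad\text{for }|x|\le\delta/r_k.
\end{equation}
By dominated convergence, $\int_{B_\delta}f_k\,dx=\int_{B_{\delta/r_k}}g_k\,dx\to\Lambda_1$.

\step3 \emph{The potential.} By \eqref{rep}, $w_k(r)=\frac1\gamma\int h\big(\frac r{r_k|y|}\big)g_k(y)\,dy$. The region $|y|\ge\delta/r_k$ contributes at most $Ch(r/\delta)$. In its complement we replace the kernel by $h(r/r_k)$. By \eqref{h} and \eqref{dom} the error is at most $C\int|\log|y||\,(1+|y|)^{-3n}dy<\infty$. Thus, for bounded $r$,
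$$w_k(r)=(2+o(1))\,h(r/r_k)+O(1).$$
Since $2h(t)=\log(1+t^2)+O(1)$ by \eqref{h}, we obtain \eqref{wk}.
\end{proof}

\subsection{The construction}

From now on $V_k$, $L_k$ and $\Lambda$ are as in Theorem \ref{main}. Set $\beta_*:=A+1$. By \eqref{growth},
\begin{equation}\label{decay}
(1+V_k)e^{2n\beta_*p}\le Ce^{-r^4}\quad\text{in }\R^{2n}.
\end{equation}

\begin{lem}\label{fixed}
For every $k$ there are $\beta_k\in[\beta_*,\beta_*+2L_k]$ and a solution $u_k\in C^{2n}_{rad}(\R^{2n})$ of \eqref{eq}, of finite volume, such that $f_k:=V_ke^{2nu_k}\in L^1\cap L^\infty$,
\begin{equation}\label{ansatz}
u_k=L_k+\beta_kp-w_k,\qquad w_k=If_k,
\end{equation}
and
\begin{equation}\label{ends}
\|f_k\|_{L^1}>\Lambda\ \Longrightarrow\ \beta_k=\beta_*,\qquad\|f_k\|_{L^1}<\Lambda\ \Longrightarrow\ \beta_k=\beta_*+2L_k.
\end{equation}
\end{lem}

\begin{proof}
Fix $k$, let $K:=[\beta_*,\beta_*+2L_k]$, and let $\pi:\R\to K$ be the nearest point projection. For $\beta\in K$ and a continuous radial $w\ge0$, \eqref{decay} and $p\le1$ give
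\begin{equation}\label{major}
f_{w,\beta}:=V_ke^{2n(L_k+\beta p-w)}\le(1+V_k)e^{2n(L_k+\beta p)}\le Ce^{6nL_k}e^{-r^4}.
\end{equation}
By Lemma \ref{pot} ii), all the functions $If_{w,\beta}$ have a common Lipschitz constant $M_k$. Let $W$ be the set of radial $M_k$-Lipschitz functions $w\ge0$ with $w(0)=0$. It is convex, and by the Arzel\`a-Ascoli theorem it is compact for the norm $\sup\frac{|w|}{1+r^2}$. The map
$$(w,\beta)\mapsto\Big(If_{w,\beta},\ \pi\big(\beta+\Lambda-\|f_{w,\beta}\|_{L^1}\big)\Big)$$
sends $W\times K$ into itself. It is continuous by \eqref{major} and dominated convergence, because pointwise convergence in $W$ implies convergence in norm. Schauder's theorem gives a fixed point $(w_k,\beta_k)$. The equation for the first component is \eqref{ansatz}, which implies \eqref{eq}, and the equation for the second implies \eqref{ends}. The regularity and the integrability follow from Lemma \ref{pot} iv) and \eqref{major}.
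\end{proof}

\begin{lem}\label{bound}
We have $\|f_k\|_{L^1}\le C$.
\end{lem}

\begin{proof}
By \eqref{ends} we only need to consider large $k$ with $\beta_k=\beta_*$. Then
$$f_k\ge\tfrac1Ce^{2n(L_k-w_k)}\ \text{ in }B_1,\qquad f_k\le Ce^{-r^4}e^{2n(L_k-w_k)}\ \text{ in }\R^{2n}.$$
Let $s$ be the largest number in $(0,1]$ with $\int_{B_s}f_k\,dx\le2\gamma$. Since $w_k$ is non-decreasing, the first inequality gives $s^{2n}e^{2n(L_k-w_k(s))}\le C$. The second one then gives
$$f_k(r)\le Cs^{-2n}e^{-r^4}e^{-2n(w_k(r)-w_k(s))}\quad\text{for }r\ge s.$$
If $s=1$, this is at most $Ce^{-r^4}$. If $s<1$, then $\int_{B_s}f_k\,dx=2\gamma$, and by Lemma \ref{pot} i) it is at most $Cs^{2n}r^{-4n}$. In both cases $\int_{\R^{2n}\setminus B_s}f_k\,dx\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (completed)]
In Steps 1-3 we assume $\Lambda>\Lambda_1$. Let $u_k$ be given by Lemma \ref{fixed}, so that $u_k(0)=L_k$. Thanks to Lemma \ref{bound} we can apply Lemma \ref{bubble}. We obtain \eqref{inner}, $\int_{B_\delta}f_k\,dx\to\Lambda_1$, and
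\begin{equation}\label{key}
\frac{u_k}{L_k}=\frac{\beta_k}{L_k}\,p-1+o(1)\quad\text{locally uniformly in }\R^{2n}\setminus\{0\}.
\end{equation}
For $r\ge2$ and $k$ large we have $p<0$ and $w_k\ge w_k(2)\ge\frac32L_k$, so $u_k\le\beta_*p-\frac12L_k$. By \eqref{decay},
\begin{equation}\label{tail}
\int_{\R^{2n}\setminus B_2}(1+V_k)e^{2nu_k}dx\to0.
\end{equation}

\step1 \emph{We have $\beta_k/L_k\to1$.} Suppose that $\beta_k/L_k\to\theta\in[0,2]$ along a subsequence. If $\theta>1$, then by \eqref{key} $u_k\to\infty$ uniformly in a neighbourhood of the unit sphere, contradicting Lemma \ref{bound}. If $\theta<1$, then $u_k\to-\infty$ uniformly in $B_2\setminus B_\delta$, and with \eqref{tail} we get $\|f_k\|_{L^1}\to\Lambda_1<\Lambda$. Now \eqref{ends} gives $\theta=2$, again a contradiction.

\step2 \emph{Proof of \eqref{outer}, \eqref{masses} and \eqref{vol}.} Step 1 and \eqref{key} give the locally uniform convergence in \eqref{outer}. The derivatives converge by \eqref{ansatz} and Lemma \ref{pot} iii). By \eqref{outer} and \eqref{tail}, the integral of $(1+V_k)e^{2nu_k}$ outside any neighbourhood of $\{0\}\cup\{|x|=1\}$ tends to $0$. On the other hand $\int_{B_\delta}f_k\,dx\to\Lambda_1$, and $\|f_k\|_{L^1}=\Lambda$ for $k$ large, by Step 1 and \eqref{ends}. This proves \eqref{masses}. It also proves \eqref{vol}, because we can fix $\ve\in(0,\frac12)$ such that $V_k\ge1/C$ in $B_{1+\ve}$ for $k$ large.

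\step3 \emph{We have $u_k(1)\to\infty$.} With this $\ve$, \eqref{ansatz} and Lemma \ref{pot} iii) give
$$u_k(r)=u_k(1)-\beta_k(1-r^2)^2+O(1)\quad\text{in }\Sigma_\ve.$$
Hence $\int_{\Sigma_\ve}f_k\,dx$ is comparable to $e^{2nu_k(1)}\beta_k^{-1/2}$. As this integral tends to $\Lambda-\Lambda_1>0$, we find
$$u_k(1)=\frac1{4n}\log L_k+O(1)\to\infty.$$

\step4 \emph{The case $\Lambda=\Lambda_1$.} As in \cite{HM}, we take a diagonal sequence. Let $u_{k,j}$ be the solutions just constructed for $\Lambda=\Lambda_1+\frac1j$. If $j(k)\to\infty$ slowly enough, then $u_k:=u_{k,j(k)}$ still satisfies \eqref{outer}, \eqref{inner}, \eqref{tail} and $u_k(1)\to\infty$, and its total curvature tends to $\Lambda_1$. By \eqref{inner} and Fatou's lemma, $\liminf_k\int_{B_\ve}V_ke^{2nu_k}dx\ge\Lambda_1$ for every $\ve>0$. This gives \eqref{masses}, and \eqref{vol} follows as in Step 2.
\end{proof}

\section{Proof of Theorem \ref{second}}

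The set $S_1$ is finite and invariant under rotations, so $S_1\subset\{0\}$. Fix $R'\in(0,R)$, and set $f_k:=V_ke^{6u_k}\chi_{B_{R'}}$, $w_k:=If_k$ and $L_k:=u_k(0)$. Since $\D^3(u_k+w_k)=0$ in $B_{R'}$, we have
\begin{equation}\label{split}
u_k=L_k+P_k-w_k\quad\text{in }B_{R'},\qquad P_k=a_kr^2+b_kr^4.
\end{equation}
By \eqref{vol} we have $\|f_k\|_{L^1}\le C$, so Lemma \ref{pot} iii) gives $|w_k'(r)|\le M/r$ with $M>0$ independent of $k$.

\step1 \emph{The set $S_\vp$.} The function $\vp$ is analytic in $B_R\setminus\{0\}$, so $S_\vp$ is nowhere dense, and $\vp$ is radial by \eqref{alt}. On an interval of $(0,R')$ where $\vp\ne0$, \eqref{alt} and \eqref{split} give $P_k'/\beta_k\to\vp'$. Hence $a_k/\beta_k\to a$ and $b_k/\beta_k\to b$ for some $a,b\in\R$, and by analyticity $\vp=c+ar^2+br^4$ everywhere. Since $\vp\le0$, a zero $\rho\in(0,R)$ must be double, and then $\vp=b(\rho^2-r^2)^2$ with $b<0$. This proves the first claim.

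From now on $S_1=\{0\}$ and $\rho=1<R'$. Multiplying $\beta_k$ by $|b|$, we can assume that $\vp=p-1$ and that the coefficients of $P_k/\beta_k$ converge to those of $p$. Evaluating \eqref{split} at $r=\frac12$ we get
\begin{equation}\label{half}
w_k(\tfrac12)-L_k=(1+o(1))\beta_k.
\end{equation}

\step2 \emph{We have $\beta_k\le CL_k$ for $k$ large.} Since $p\le\frac7{16}$ in $B_{1/2}$, \eqref{split} and \eqref{half} give, for $k$ large,
$$u_k(r)\le-\tfrac12\beta_k+M\log\tfrac1r\quad\text{for }0<r\le\tfrac12.$$
Set $s_k:=e^{-\beta_k/(4M)}$. Then $u_k\le-\frac14\beta_k$ in $B_{1/2}\setminus B_{s_k}$. In $B_{s_k}$ we use $w_k\ge0$ to get $u_k\le L_k+C\beta_ks_k^2=L_k+o(1)$. As $0\in S_1$,
$$\frac{\Lambda_1}2+o(1)\le\int_{B_{1/2}}f_k\,dx\le Cs_k^6e^{6L_k}+o(1).$$
Therefore $L_k\ge\frac{\beta_k}{4M}-C$, and in particular $L_k\to\infty$.

\step3 \emph{Conclusion.} We can now apply Lemma \ref{bubble}. It gives \eqref{inner} and $w_k(\frac12)=(2+o(1))L_k$, so that $\beta_k/L_k\to1$ by \eqref{half}. Inserting \eqref{wk} in \eqref{split} we obtain \eqref{global}, since $R'\in(1,R)$ is arbitrary. Together with Lemma \ref{pot} iii) this gives \eqref{outer}. Finally $\int_{B_\delta}f_k\,dx\to\Lambda_1$, and $u_k\to-\infty$ locally uniformly in $B_1\setminus\{0\}$. Hence the first limit in \eqref{masses} holds for every $\ve\in(0,1)$. \hfill$\square$

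\end{document}
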